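\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Cut}{\mathcal{C}}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\DeclareMathOperator{\dist}{dist}

\title{Sobolev extension from collinear points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Drake, Fefferman, Ren and Skorobogatova on linear extension in $L^{2,p}(\R^2)$, $1<p<2$, from $N$ collinear points. The proof also gives an explicit formula for the trace seminorm, with $N-2$ terms that involve three points each.
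\end{abstract}

\noindent keywords: Sobolev extension, linear extension, bounded depth, piecewise linear interpolation

\tableofcontents

\section{Introduction}

We return to a case of the \emph{Sobolev extension problem} solved in \cite{DFRS}. Let $L^{m,p}(\R^n)$ be the space of functions $F$ with finite seminorm
\[
\|F\|_{L^{m,p}(\R^n)}:=\Big(\sum_{|\alpha|=m}\int_{\R^n}|\partial^\alpha F|^p\Big)^{1/p},
\]
the derivatives being distributional. For $p>n/m$ we identify $F$ with its continuous representative. A real function $f$ on a finite set $E\subset\R^n$ then has the trace seminorm
\[
\|f\|_{L^{m,p}(E)}:=\inf\{\|F\|_{L^{m,p}(\R^n)}: F=f\text{ on }E\}.
\]
The problem is to attain this infimum, up to a factor independent of $E$, by an extension that is linear in $f$, and to give a formula for its size.

For $p>n$, both tasks were carried out by Israel \cite{I} (for $m=n=2$) and Fefferman--Israel--Luli \cite{FIL}. For $m=n=2$ and $1<p<2$, Drake--Fefferman--Ren--Skorobogatova \cite{DFRS} treated subsets of a line, and Carruth--Israel \cite{CI} treated certain subsets of two parallel lines. Recently Yang--Yuan--Zhao \cite{YYZ} handled all planar sets by means of an extension theorem for weighted trees. Their general theorems do not include two features of the collinear case, namely independence of $p$ and bounded depth of the operator. Indeed, they show that on two parallel lines the operator must in general depend on $p$.

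Here we reprove the results of \cite{DFRS}, with both features. Throughout, $1<p<2$ and $E\subset\R\times\{0\}$ is a set of $N\ge2$ points.

\begin{theorem}\label{t:1}
There is a linear map $T:L^{2,p}(E)\to L^{2,p}(\R^2)$, the same for all $p\in(1,2)$, such that every $f$ satisfies $Tf|_E=f$ and
\[
\|Tf\|_{L^{2,p}(\R^2)}\le C_p\|f\|_{L^{2,p}(E)}.
\]
Each value $Tf(z)$ is determined by the values of $f$ at no more than $16$ points.
\end{theorem}

\begin{theorem}\label{t:2}
There are weights $\lambda_\nu>0$ and linear functionals $\ell_\nu$ $(1\le\nu\le N-2)$, all independent of $p$, such that every $f$ satisfies
\[
c_p\sum_{\nu}\lambda_\nu|\ell_\nu(f)|^p\le\|f\|_{L^{2,p}(E)}^p\le C_p\sum_{\nu}\lambda_\nu|\ell_\nu(f)|^p.
\]
Each $\ell_\nu(f)$ is determined by the values of $f$ at three points.
\end{theorem}

\begin{remark}
These are Theorems 1 and 2 of \cite{DFRS}, where the numbers $16$, $N-2$ and $3$ appear as $C$, $CN$ and $C$. The last two numbers are optimal. Indeed, the trace seminorm vanishes exactly on the two-dimensional space of affine data, and a nonzero functional that annihilates this space involves at least three points.
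\end{remark}

We now explain where the saving comes from. The proof in \cite{DFRS} starts from a Calder\'on--Zygmund decomposition of a square. A tight cluster of points of $E$ survives arbitrarily many bisections, so the squares have to be sorted into easy and hard ones. The hard ones are gathered into groups that are estimated together, and the easy ones are counted with a well-separated pairs decomposition.

We work on the line instead, and cut each interval \emph{at the point of $E$ nearest its midpoint}. Each cut uses up one point and gives one functional, so there is nothing left to count. A cut can be lopsided, but only beside a long gap of $E$, and one application of H\"older's inequality then covers all the scales that were skipped. The operator $T$ is piecewise linear interpolation, followed by an extension from the line to the plane that does not depend on $E$. The only estimates we quote are the inequalities of H\"older, Minkowski and Hardy.

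Several ingredients are not new. The passage to a Besov seminorm on the line was used for $p>2$ by Israel \cite{I}. Lemma \ref{l:trace} is Gagliardo's trace inequality \cite{Ga}, and the operator in Section \ref{s:plane} is a Whitney extension \cite{W} built from spline quasi-interpolants in the manner of Schoenberg \cite{Sc}; we prove what we need about both. On a dyadic grid our functionals are multiples of the Faber--Schauder coefficients, which are known to characterize Besov norms \cite{Tr}. In general, \eqref{e:haar} below is an unbalanced Haar expansion as in Girardi--Sweldens \cite{GS}, and the cutting rule resembles the sliding-midpoint rule for $k$-d trees \cite{MM}. What we add is that, with this rule, the coefficients give the trace seminorm uniformly in $E$ (Sections \ref{s:tree}--\ref{s:lower}).

\section{Main Result}\label{s:main}

We identify $E$ with a subset of $\R$ and construct a family $\Tree$ of \emph{open} intervals, starting from $J_0=(\min E,\max E)$. If $J=(a,c)\in\Tree$ meets $E$, we choose a point $b\in E\cap J$ nearest to the midpoint of $J$, breaking ties arbitrarily. We then \underline{cut} $J$ at $b$, and add its \underline{children} $(a,b)$ and $(b,c)$ to $\Tree$. If $J$ does not meet $E$, we leave it uncut.

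Let $\Cut\subset\Tree$ be the family of intervals that get cut. Each point of $E\cap J_0$ is used in exactly one cut, so $\#\Cut=N-2$. The uncut intervals are the components of $J_0\setminus E$, which we call \underline{gaps}.

For $J\in\Cut$ we write $a_J<b_J<c_J$ for the three points above, and drop the subscript when $J$ is fixed. Given $f:E\to\R$, set
\[
\delta_J:=\min(b-a,\,c-b),\qquad e_J(f):=f(b)-\frac{c-b}{c-a}f(a)-\frac{b-a}{c-a}f(c),
\]
and
\begin{equation}\label{e:formula}
\tn{f}_p:=\Big(\sum_{J\in\Cut}\delta_J^{2-2p}\,|e_J(f)|^p\Big)^{1/p}.
\end{equation}
When $N=2$ the sum is empty and equals zero.

\begin{theorem}\label{t:3}
There is a linear map $T$ from functions on $E$ to $\bigcap_{1<p<2}L^{2,p}(\R^2)$ such that the following hold for all $f:E\to\R$ and $p\in(1,2)$:
\begin{itemize}
\item[(a)] $Tf=f$ on $E$;
\item[(b)] $\|Tf\|_{L^{2,p}(\R^2)}\le C_p\tn{f}_p$;
\item[(c)] $\tn{f}_p\le C_p\|F\|_{L^{2,p}(\R^2)}$ whenever $F\in L^{2,p}(\R^2)$ and $F=f$ on $E$;
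\item[(d)] for $z\in\R^2$, $Tf(z)$ is determined by $f|_{S(z)}$, where $S(z)\subset E$ is independent of $f$ and $\#S(z)\le16$.
\end{itemize}
\end{theorem}

By (a)--(c), the quantities $\|f\|_{L^{2,p}(E)}$, $\|Tf\|_{L^{2,p}(\R^2)}$ and $\tn{f}_p$ are comparable. Theorems \ref{t:1} and \ref{t:2} follow, with the weights $\lambda_J=\delta_J^2$ and the functionals $\ell_J=\delta_J^{-2}e_J$ for $J\in\Cut$.

\section{Constants and Notation}

The letter $C$ stands for an absolute constant, while $c_p,C_p>0$ depend only on $p$, and $C(\beta)$ only on $\beta$. Their values may change from line to line. We put $p'=p/(p-1)$, so that $p'>2$. The length of an interval $J$ is $|J|$, and its indicator function is $\mathbf 1_J$. For $g:\R\to\R$ we use the Besov seminorm $[g]_p$ given by
\[
[g]_p^p:=\iint_{s<t}\frac{|g(t)-g(s)|^p}{(t-s)^p}\,ds\,dt=\int_0^\infty\|g(\cdot+h)-g\|_{L^p(\R)}^p\,\frac{dh}{h^p}.
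\]

\section{Two Classical Inequalities}

We will use \underline{Hardy's Inequality} \cite[Theorem 327]{HLP}: for measurable $\phi\ge0$,
\[
\int_0^\infty\Big(\frac1h\int_0^h\phi(y)\,dy\Big)^p dh\le (p')^p\int_0^\infty\phi(y)^p\,dy.
\]

\begin{lem}\label{l:trace}
If $F\in L^{2,p}(\R^2)$ is smooth and $v=F(\cdot,0)$, then $[v']_p\le C_p\|F\|_{L^{2,p}(\R^2)}$.
\end{lem}

\begin{proof}
Let $G=\partial_xF$. Integrating from $(x,0)$ to $(x+h,h)$ and then down to $(x+h,0)$ gives
\[
v'(x+h)-v'(x)=\int_0^h\big\{(\partial_xG+\partial_yG)(x+y,y)-\partial_yG(x+h,y)\big\}\,dy.
\]
By Minkowski's inequality, $\|v'(\cdot+h)-v'\|_{L^p(\R)}\le3\int_0^h\|\nabla G(\cdot,y)\|_{L^p(\R)}\,dy$. Now apply Hardy's Inequality.
\end{proof}

\section{From the Line to the Plane}\label{s:plane}

Fix $\varphi\in C_c^\infty((-2,2))$ such that $\sum_{j\in\Z}L(j)\varphi(x-j)=L(x)$ for all affine $L:\R\to\R$. To obtain $\varphi$, note that $\max(1-|x|,0)$ satisfies this identity, and convolve it with an even mollifier. Fix also $\psi\in C_c^\infty((\frac12,2))$ with $\sum_{k\in\Z}\psi(2^{-k}y)=1$ for $y>0$. For $u:\R\to\R$, define $Wu(x,0):=u(x)$ and, for $y\neq0$,
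\begin{equation}\label{e:W}
Wu(x,y):=\sum_{j,k\in\Z}u(2^kj)\,\theta_{jk}(x,y),\qquad \theta_{jk}(x,y):=\varphi(2^{-k}x-j)\,\psi(2^{-k}|y|).
\end{equation}
On the support of $\theta_{jk}$ we have
\begin{equation}\label{e:support}
|y|/2<2^k<2|y|\qquad\text{and}\qquad|2^kj-x|<2^{k+1}<4|y|.
\end{equation}
For a given $(x,y)$ this allows at most two values of $k$, and at most four values of $j$ for each. So \emph{each value of $Wu$ is a linear combination of at most eight values of $u$.}

\begin{lem}\label{l:W}
Let $u:\R\to\R$ be continuous, and affine on each component of $\R\setminus E$, with $[u']_p<\infty$. Then $Wu$ is continuous and $\|Wu\|_{L^{2,p}(\R^2)}\le C_p[u']_p$.
\end{lem}

\begin{proof}
The function $Wu$ is smooth for $y\ne0$. If $L$ is affine, then $WL(x,y)=L(x)$. Also $|\partial^\alpha\theta_{jk}|\le C|y|^{-|\alpha|}$ for $|\alpha|\le2$. Applying \eqref{e:W} and \eqref{e:support} to $u-L$, we get
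\begin{equation}\label{e:local}
|\partial^\alpha(Wu-WL)(x,y)|\le C|y|^{-|\alpha|}\max_{|t-x|\le4|y|}|u(t)-L(t)|\qquad(y\ne0,\ |\alpha|\le2).
\end{equation}

First let $L$ be the constant $u(x)$. Since $u$ is Lipschitz, \eqref{e:local} shows that $Wu$ is continuous on $\R^2$ and that $\nabla Wu$ is bounded for $y\ne0$.

Next let $x\notin E$, and let $L$ be the tangent line to $u$ at $x$. The maximum in \eqref{e:local} is then at most $\int_{|h|\le4|y|}|u'(x+h)-u'(x)|\,dh$. Taking $\alpha=0$, we see that $Wu(x,y)=u(x)$ when $4|y|<\dist(x,E)$. Hence $Wu$ is smooth off the finite set $E\times\{0\}$. Taking $|\alpha|=2$ and using H\"older's inequality, we see that
\[
|\partial^\alpha Wu(x,y)|^p\le C_p|y|^{-p-1}\int_{|h|\le4|y|}|u'(x+h)-u'(x)|^p\,dh.
\]
Since $\int_{|y|\ge|h|/4}|y|^{-p-1}dy=C_p|h|^{-p}$, it follows that $\int_{\R^2}|\partial^\alpha Wu|^p\le C_p[u']_p^p$.

Thus the classical derivatives of $Wu$ up to order two are locally integrable. They are also its distributional derivatives, by integration by parts along the horizontal and vertical lines that miss $E\times\{0\}$.
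\end{proof}

\section{The Lengths of the Intervals}\label{s:tree}

A child may be almost as long as its parent. However, among the intervals that get cut, lengths halve every two generations.

\begin{lem}\label{l:halve}
If $K\in\Cut$ is a child of a child of $J$, then $|K|\le\frac12|J|$.
\end{lem}

\begin{proof}
After an affine change of variable, $J=(0,1)$ is cut at a point $b\le\frac12$. By the choice of $b$, every point of $E\cap(b,1)$ is at least $1-b$. We show that $|K|\le b$.

This is clear if $K\subset(0,b)$. Otherwise $K$ arises by cutting $(b,1)$ at some $b'\ge1-b$, and the claim is again clear if $K=(b',1)$. Finally let $K=(b,b')$. Since $K\in\Cut$, it contains a point $x\in E$. As $x<b'$, and $b'$ is at least as close to $(1+b)/2$ as $x$ is, we have $x+b'\le1+b$. Therefore $|K|=b'-b\le1-x\le b$.
\end{proof}

The intervals of $\Tree$ that contain a given point $t$ form a chain, in which each is a child of the one before and all but possibly the last belong to $\Cut$. By Lemma \ref{l:halve}, at most three of them have length in any one range $(r,2r]$. Put
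\[
\rho(r):=\max(r,1/r).
\]
Summing a geometric series over the ranges $(2^nh,2^{n+1}h]$, $n\in\Z$, we obtain
\begin{equation}\label{e:chain}
\sum_{J\in\Tree:\ t\in J}\rho(h/|J|)^{-\beta}\le C(\beta)\qquad(t\in\R,\ h>0,\ \beta>0).
\end{equation}

\section{The Piecewise Linear Interpolant}\label{s:upper}

Let $f:E\to\R$. For $J=(a,c)\in\Tree$, write $m_J:=(f(c)-f(a))/(c-a)$. Let $u_f:\R\to\R$ be the continuous function that equals $f$ on $E$, is affine on each gap, and has slope $m_{J_0}$ outside $J_0$. It is linear in $f$, and each of its values is determined by the values of $f$ at the two endpoints of a gap or of $J_0$.

\begin{lem}\label{l:upper}
We have $[u_f']_p\le C_p\tn{f}_p$.
\end{lem}

\begin{proof}
In this proof $K$ ranges over $\Tree\setminus\{J_0\}$. If $K$ is a child of $J$, put $d_K:=m_K-m_J$. Then $d_K=e_J(f)/|K|$ for the left child and $d_K=-e_J(f)/|K|$ for the right child. Since $|K|\ge\delta_J$ and $2-2p<0$,
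\begin{equation}\label{e:dK}
\sum_K|K|^{2-p}|d_K|^p\le2\tn{f}_p^p.
\end{equation}
Telescoping along the chain from $J_0$ to a gap gives
\begin{equation}\label{e:haar}
u_f'=m_{J_0}+\sum_Kd_K\mathbf 1_K\qquad\text{on }\R\setminus E.
\end{equation}

Let $\eps:=\frac12\min(p-1,2-p)$ and $h>0$. Only intervals that contain $s$ or $s+h$ contribute to $u_f'(s+h)-u_f'(s)$. So H\"older's inequality, together with \eqref{e:chain} at these two points with $\beta=\eps/(p-1)$, gives
\[
|u_f'(s+h)-u_f'(s)|^p\le C_p\sum_K|d_K|^p\,\rho(h/|K|)^{\eps}\,|\mathbf 1_K(s+h)-\mathbf 1_K(s)|
\]
for almost every $s$. The integral in $s$ of the last factor is $2\min(h,|K|)$. Integrating against $h^{-p}\,dh$ and substituting $h=r|K|$, we find that
\[
[u_f']_p^p\le C_p\sum_K|K|^{2-p}|d_K|^p\Big(\int_0^1r^{1-p-\eps}\,dr+\int_1^\infty r^{\eps-p}\,dr\Big).
\]
Both integrals converge by the choice of $\eps$, and \eqref{e:dK} finishes the proof.
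\end{proof}

\section{The Norm of an Arbitrary Interpolant}\label{s:lower}

\begin{lem}\label{l:lower}
If $v\in C^1(\R)$ and $f=v|_E$, then $\tn{f}_p\le C_p[v']_p$.
\end{lem}

\begin{proof}
By reflection, it is enough to bound the part of the sum in \eqref{e:formula} that comes from intervals cut at or to the left of their midpoints. We consider only such $J$, so that $\delta_J=b-a$.

The slope $A(t):=(v(t)-v(a))/(t-a)$, defined for $t>a$, satisfies
\[
A(b)-A(c)=\frac{e_J(f)}{\delta_J},\qquad A'(t)=\int_a^t\frac{v'(t)-v'(s)}{(t-a)^2}\,ds.
\]
Hence, with $R_J:=\{(s,t): a<s<t,\ b<t<c\}$,
\[
\frac{|e_J(f)|}{\delta_J}\le\iint_{R_J}\frac{|v'(t)-v'(s)|}{t-a}\cdot\frac{1}{t-a}\,ds\,dt.
\]
Because $p'>2$,
\[
\iint_{R_J}(t-a)^{-p'}\,ds\,dt=\int_b^c(t-a)^{1-p'}\,dt\le C_p\,\delta_J^{2-p'}.
\]
Since $(2-p')(p-1)=p-2$, H\"older's inequality yields
\begin{equation}\label{e:oneJ}
\delta_J^{2-2p}|e_J(f)|^p\le C_p\iint_{R_J}\frac{|v'(t)-v'(s)|^p}{(t-a_J)^p}\,ds\,dt.
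\end{equation}
The lemma follows by summing \eqref{e:oneJ} over $J$, once we show that for fixed $s<t$,
\begin{equation}\label{e:overlap}
\sum_{J:\ (s,t)\in R_J}\Big(\frac{t-s}{t-a_J}\Big)^p\le C_p.
\end{equation}
Every $J$ in this sum contains both $s$ and $t$, and there are two cases.
\begin{itemize}
\item[(i)] Suppose $t$ lies at or to the left of the midpoint of $J$. Then $b_J<t$, and $(b_J,t)$ contains no point of $E$, by the choice of $b_J$. Thus $b_J=\max(E\cap(-\infty,t))$, which determines $J$. So this case gives at most one term, and that term is at most $1$.
\item[(ii)] Otherwise $t-a_J>|J|/2$. With $h=t-s<|J|$, the term is at most $(2h/|J|)^p=2^p\rho(h/|J|)^{-p}$. By \eqref{e:chain}, these terms sum to at most $C_p$.
\end{itemize}
This proves \eqref{e:overlap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Set $Tf:=Wu_f$. This map is linear, and its definition does not involve $p$. Since $Tf(x,0)=u_f(x)$, we have (a). Lemmas \ref{l:upper} and \ref{l:W} give (b). A value of $Tf$ uses at most eight values of $u_f$, and each of these uses at most two values of $f$, at points that do not depend on $f$. This gives (d).

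For (c), let $F_\eta$ be the convolution of $F$ with a standard nonnegative mollifier at scale $\eta>0$. By Lemmas \ref{l:lower} and \ref{l:trace},
\[
\tn{\,F_\eta|_E\,}_p\le C_p\|F_\eta\|_{L^{2,p}(\R^2)}\le C_p\|F\|_{L^{2,p}(\R^2)}.
\]
Since $F$ is continuous, $F_\eta\to f$ on the finite set $E$ as $\eta\to0$. The left-hand side therefore tends to $\tn{f}_p$, which proves (c).
\end{proof}

\end{document}
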